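\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\thr}{\mathbb{T}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\Pl}{P_{\omega_2}(\lambda)}
\newcommand{\MRP}{\textsf{MRP}}
\newcommand{\ITP}{\textsf{ITP}}
\newcommand{\TPFA}{\textsf{TPFA}}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}

\begin{document}

\title{Mapping Reflection and the Tree Property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 \emph{Mathematics Subject Classification:}
Primary 03E05, 03E57; Secondary 03E17, 03E35.}

\thanks{\emph{Key words and phrases.} MRP, super tree property, weak square, uniformity of category}

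\begin{abstract}
We prove that the Mapping Reflection Principle (\MRP) together with $\nonM>\omega_1$ implies the super tree property at $\omega_2$. This was previously known under \MRP{} together with Martin's Axiom. In the other direction, if $\nonM=\omega_1$ and the forcing axiom for totally proper posets holds, then a special $\omega_2$-Aronszajn tree can be added while preserving \MRP{} and adding no subsets of $\omega_1$. These results determine exactly which cardinals in Cicho\'n's diagram can take the place of Martin's Axiom. We also show that \MRP{} together with $\mathfrak p>\omega_1$ rules out weak Kurepa trees.
\end{abstract}

\maketitle

Forcing axioms give $\omega_2$ many of the combinatorial properties of a large cardinal. The best known example is the \emph{tree property}, which states that there are no $\omega_2$-Aronszajn trees. Wei{\ss} (\cite{weiss}) isolated a two-cardinal strengthening of it, the \emph{super tree property} (\ITP), which for inaccessible cardinals is equivalent to supercompactness. The Proper Forcing Axiom (\textsf{PFA}) implies that $\omega_2$ has the super tree property (see \cite{vialeweiss}).

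Several of the reflection principles which follow from forcing axioms have similar consequences once they are supplemented with a hypothesis about the reals. Sakai and Veli\v{c}kovi\'c (\cite{sv}) derived the super tree property at $\omega_2$ from stationary reflection together with $\covM>\omega_1$. Torres-P\'erez and Wu (\cite{tw1}) derived the tree property from a strong form of Chang's Conjecture together with $\neg\textsf{CH}$. The P-ideal dichotomy refutes $\square(\lambda,\omega)$ for all regular $\lambda\ge\omega_2$ (\cite{tw2}), and if $\mathfrak b>\omega_1$ it refutes $\square_{\kappa,\omega_1}$ whenever $\mathrm{cf}(\kappa)>\omega_1$ (\cite{raghavan}). The general problem of finding the cardinal characteristic which is responsible for a given consequence of \textsf{PFA}, in the presence of such a principle, was taken up for the P-ideal dichotomy by Raghavan and Todorcevic (\cite{rt}).

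The \emph{Mapping Reflection Principle} (\MRP) is a consequence of \textsf{PFA} introduced by J.\ T.\ Moore (\cite{moore}). Strullu (\cite{strullu}) proved that \MRP{} refutes $\square(\lambda,\omega)$, and that \MRP{} together with Martin's Axiom implies the super tree property at $\omega_2$ and refutes $\square(\lambda,\omega_1)$. His theorem leaves open the problem of which hypothesis about the reals is actually needed.

In this article we show that the answer is given by $\nonM$, the least size of a non-meager set. Our main result is that
\[
\MRP \ + \ \nonM>\omega_1 \quad\text{implies}\quad \ITP(\omega_2).
\]
So any one of $\mathfrak b>\omega_1$, $\mathfrak s>\omega_1$, and $\mathrm{cov}(\mathcal N)>\omega_1$ is enough. The direct way to define the required set mapping is to diagonalize $\omega_1$ many open sets, and this uses $\mathfrak p>\omega_1$. We instead apply \MRP{} twice. The first application produces infinite sequences of countable sets along which each requirement fails at most once. An eventually different real then selects from these sequences a set mapping for the second application.

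We also prove a converse. Over any model of $\nonM=\omega_1$ and the forcing axiom for totally proper posets, the usual forcing for adding a weak square sequence preserves that axiom, and hence \MRP.\footnote{We claim no novelty for the bare consistency of \MRP{} with weak square, which we recall being attributed to unpublished work of Magidor. The point here is that $\nonM=\omega_1$ is the only assumption needed about the reals.} In particular, and in contrast with the theorem of Sakai and Veli\v{c}kovi\'c, \MRP{} together with $\covM>\omega_1$ does not imply even the tree property. In the last section we consider the corresponding problem for weak Kurepa trees, where our answer is only partial.

\section{Background}

We collect the definitions and the known results which will be used. The cardinal $\covM$ is the least number of meager sets needed to cover the reals. The inequality $\covM>\omega_1$ is equivalent to the forcing axiom for Cohen forcing and $\omega_1$ many dense sets. By a theorem of Bartoszy\'nski and Miller (\cite[Section 2.4]{bj}), if $F\subseteq\omega^\omega$ has size less than $\nonM$, then there is $g\in\omega^\omega$ which is \emph{eventually different} from every $f\in F$, that is, $g(n)\ne f(n)$ for all but finitely many $n$. The cardinal $\mathfrak p$ is the least size of a family of subsets of $\omega$ which has no infinite pseudo-intersection although all of its finite subfamilies have infinite intersection. All three cardinals are uncountable and at most $2^\omega$.

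Let $X$ be an uncountable set. For $y\in[X]^\omega$ and finite $a\subseteq y$, let
\[
[a,y]:=\{z\in[X]^\omega : a\subseteq z\subseteq y\}.
\]
A subset of $[X]^\omega$ is \emph{open} if it is a union of sets of this form. Let $\theta$ be regular with $[X]^\omega\in H(\theta)$, and let $M\prec H(\theta)$ be countable with $X\in M$. A set $U\subseteq[X]^\omega$ is \emph{$M$-stationary} if $U\cap E\cap M\ne\emptyset$ for every club $E\subseteq[X]^\omega$ in $M$.

The principle \MRP{} states the following. Suppose that $\Sigma$ is a function defined on a club of such models $M$, and that each $\Sigma(M)$ is open and $M$-stationary. Then there is a continuous $\in$-chain $\langle M_\xi:\xi<\omega_1\rangle$ in the domain of $\Sigma$ such that for every nonzero limit $\delta<\omega_1$, we have $M_\xi\cap X\in\Sigma(M_\delta)$ for all large enough $\xi<\delta$. Such a chain is said to \emph{reflect} $\Sigma$. Moore proved that \MRP{} implies $2^\omega=\omega_2$ (\cite{moore}).

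A poset is \emph{totally proper} if it is proper and adds no reals. Let \TPFA{} be the statement that for every totally proper poset and every family of $\omega_1$ many dense subsets of it, some filter meets all of them. The poset which adds a reflecting chain by countable initial segments is totally proper (\cite[Section 3]{moore}). So \TPFA{} implies \MRP.

Write $\Pl$ for the set of subsets of $\lambda$ of size at most $\omega_1$. A \emph{list} is a sequence $\langle d_a:a\in\Pl\rangle$ with $d_a\subseteq a$ for all $a$. It is \emph{thin} if for club many $c\in\Pl$, the set $\{d_a\cap c: c\subseteq a\}$ has size at most $\omega_1$. An \emph{ineffable branch} is a set $e\subseteq\lambda$ such that $d_a=e\cap a$ for stationarily many $a$. The principle $\ITP(\omega_2)$ states that for all $\lambda\ge\omega_2$, every thin list has an ineffable branch. It implies the tree property at $\omega_2$ and the failure of $\square(\lambda,\omega_1)$ for all regular $\lambda\ge\omega_2$ (\cite{weiss}).

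A \emph{weak square sequence} is a sequence $\langle\mathcal C_\alpha\rangle$, indexed by the nonzero limit ordinals $\alpha<\omega_2$, satisfying:
\begin{enumerate}
\item $\mathcal C_\alpha$ is a non-empty family of at most $\omega_1$ many clubs of $\alpha$, each with order type at most $\omega_1$;
\item if $C\in\mathcal C_\alpha$ and $\beta<\alpha$ is a limit point of $C$, then $C\cap\beta\in\mathcal C_\beta$.
\end{enumerate}
By a theorem of Jensen, such a sequence exists if and only if there is a special $\omega_2$-Aronszajn tree (see \cite{cfm}).

\section{Approximated and Guessed Sets}

This section is preparatory, and should be compared with \cite{strullu} and \cite[Section 3]{sv}. The terminology is adapted from \cite{vialeweiss}.

Fix an uncountable cardinal $\lambda$. Fix regular cardinals $\chi<\mu<\theta$ such that, letting $H:=H(\chi)$, we have $\pow(\lambda)\in H$, $\pow([H]^\omega)\in H(\mu)$, and $\pow(H(\mu))\in H(\theta)$. Note that every subset of $H$ of size at most $\omega_1$ is a member of $H$.

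A \emph{countable model} is a countable $M\prec H(\theta)$ with $\lambda,\chi,\mu\in M$. For such an $M$, let $\widehat M:=\bigcup(M\cap\Pl)$, which is a member of $\Pl$. A \emph{chain} is a continuous $\in$-increasing sequence $\langle M_\xi:\xi<\omega_1\rangle$ of countable models. The union $W$ of a chain is an elementary substructure of $H(\theta)$ of size $\omega_1$ with $\omega_1\subseteq W$. Hence every member of $W$ of size at most $\omega_1$ is a subset of $W$. Limit ordinals are understood to be nonzero.

We begin with a diagonalization argument. For open subsets of $\omega_1$, it appears in the work of Asper\'o and Krueger (\cite[Proposition 3.1]{ak}).

\begin{proposition}\label{diag}
Assume \MRP, and let $w\in H(\theta)$. Suppose that for each countable model $M$, $\mathcal Y_M$ is a family of fewer than $\mathfrak p$ many open subsets of $[H]^\omega$, all of whose finite intersections are $M$-stationary. Then there is a chain $\langle M_\xi:\xi<\omega_1\rangle$ with $w\in M_0$ such that for every limit $\delta$ and every $U\in\mathcal Y_{M_\delta}$, we have $M_\xi\cap H\in U$ for all large enough $\xi<\delta$.
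\end{proposition}

\begin{proof}
Consider a countable model $M$ with $w\in M$. Let $B$ be the countable set of all pairs $(a,y)$, where $y\in M\cap[H]^\omega$ and $a\subseteq y$ is finite. For $U\in\mathcal Y_M$ and for clubs $E\subseteq[H]^\omega$ in $M$, consider the sets
\[
\{(a,y)\in B:[a,y]\subseteq U\}\quad\text{and}\quad\{(a,y)\in B:y\in E\}.
\]
By our assumption, any finitely many of these sets have a common member. They have infinitely many, since $a$ can be enlarged. There are fewer than $\mathfrak p$ many such sets, so they have an infinite pseudo-intersection $\{(a_n,y_n):n<\omega\}$. Define $\Sigma(M):=\bigcup_n[a_n,y_n]$. This set is open and $M$-stationary.

Let $\langle M_\xi:\xi<\omega_1\rangle$ reflect $\Sigma$. Consider a limit ordinal $\delta$ and $U\in\mathcal Y_{M_\delta}$, and let $(a_n,y_n)$ be the pairs chosen for $M_\delta$. Fix $m$ such that $[a_n,y_n]\subseteq U$ for all $n\ge m$. For all large enough $\xi<\delta$, the set $M_\xi\cap H$ belongs to $\Sigma(M_\delta)$ and has $y_0,\ldots,y_{m-1}$ as members. It is therefore not a subset of $y_n$ for any $n<m$. So it lies in $[a_n,y_n]$ for some $n\ge m$, and hence in $U$.
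\end{proof}

\begin{definition}
Let $t\subseteq\lambda$ and let $Y$ be a set.
\begin{enumerate}
\item $t$ is \emph{$Y$-approximated} if $t\cap x\in Y$ for all $x\in Y\cap\Pl$.
\item $t$ is \emph{$Y$-guessed} if there is $e\in Y\cap\pow(\lambda)$ such that $e\cap Y=t\cap Y$.
\end{enumerate}
Let $U_t$ be the set of $y\in[H]^\omega$ such that $t$ is either $y$-guessed or not $y$-approximated.
\end{definition}

The set $U_t$ is open. Namely, if $e$ witnesses that $t$ is $y$-guessed, then $[\{e\},y]\subseteq U_t$, and if $x$ witnesses that $t$ is not $y$-approximated, then $[\{x\},y]\subseteq U_t$. For a countable model $M$, both notions have the same meaning for $M$ as for $M\cap H$. Also, for $y\subseteq M$, whether $y\in U_t$ depends only on $t\cap\widehat M$.

\begin{lemma}\label{fodor}
Let $\langle M_\xi:\xi<\omega_1\rangle$ be a chain with union $W$, and let $t\subseteq\lambda$ be $W$-approximated. Suppose that for stationarily many $\delta$, we have $M_\xi\cap H\in U_t$ for all large enough $\xi<\delta$. Then $t$ is $W$-guessed.
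\end{lemma}

\begin{proof}
By Fodor's lemma, there is $\beta<\omega_1$ such that $M_\xi\cap H\in U_t$ for all $\xi>\beta$. Since $t$ is $W$-approximated, it is $M_\xi$-approximated for club many $\xi$. So for club many limit ordinals $\xi$, there is $e_\xi\in M_\xi\cap\pow(\lambda)$ with $e_\xi\cap M_\xi=t\cap M_\xi$. By the continuity of the chain and Fodor's lemma, $e_\xi$ has a constant value $e$ on a stationary set. Then $e\in W$ and $e\cap W=t\cap W$.
\end{proof}

The next lemma is a form of Kurepa's theorem on narrow trees. Compare \cite[Lemma 3.4]{sv}.

\begin{lemma}\label{narrow}
Let $E\subseteq[H]^\omega$ be a club, and let $K\prec H(\mu)$ be countable with $\lambda,H,E\in K$. If $t\subseteq\lambda$ is $z$-approximated for all $z\in E\cap K$, then $t$ is $K$-guessed.
\end{lemma}

\begin{proof}
Fix a function in $K$ which assigns to each $x\in\Pl$ a set $z_x\in E$ with $x\in z_x$. Define
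\[
A(x):=\{s\subseteq x: s\cap u\in z_u\text{ for all }u\subseteq x\}.
\]
Then $A(x)$ is countable, and if $s\in A(x)$ and $u\subseteq x$, then $s\cap u\in A(u)$. Let $B(x)$ be the set of $s\in A(x)$ such that for every $x'\supseteq x$ in $\Pl$, there is $s'\in A(x')$ with $s'\cap x=s$.

For $x\subseteq x'$, intersection with $x$ maps $B(x')$ into $B(x)$. This map is onto. To see this, use the countability of $A(x')$ to find a single $x''\supseteq x'$ such that no member of $A(x')\setminus B(x')$ extends to a member of $A(x'')$. Any $s\in B(x)$ extends to some $s''\in A(x'')$, and then $s''\cap x'\in B(x')$.

We claim that there is $x^*\in\Pl$ such that for all $x\supseteq x^*$, the map from $B(x)$ to $B(x^*)$ is injective. Otherwise, we can build an increasing sequence $\langle x_\xi:\xi<\omega_1\rangle$ such that for each $\xi$, two distinct members of $B(x_{\xi+1})$ agree on $x_\xi$. Extend these two sets to members of $B(x)$, where $x:=\bigcup_\xi x_\xi$. The resulting pair agrees on $x_\xi$ but not on $x_{\xi+1}$. So different ordinals $\xi$ give different pairs, which contradicts the countability of $B(x)$. By elementarity, we may take $x^*\in K$.

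Consider $x\in K\cap\Pl$. Since $t$ is $z_x$-approximated, $t\cap x\in z_x\subseteq K$. This holds for all such $x$, so by elementarity $t\cap x\in A(x)$ for all such $x$. By elementarity again, $t\cap x\in B(x)$.

For $x\supseteq x^*$, let $s_x$ be the unique member of $B(x)$ which extends $t\cap x^*$. These sets cohere, and their union $e$ belongs to $K$. For $x\supseteq x^*$ in $K$ we have $e\cap x=s_x=t\cap x$. Hence $e\cap K=t\cap K$.
\end{proof}

\begin{lemma}\label{dense}
Let $M$ be a countable model, and let $U\subseteq[H]^\omega$ be open and $M$-stationary. Then $U\cap U_t$ is $M$-stationary for every $t\subseteq\lambda$. Consequently, every finite intersection of sets of the form $U_t$ is $M$-stationary.
\end{lemma}

\begin{proof}
Let $E\in M$ be a club. The collection of sets $K\cap H$, where $K\prec H(\mu)$ is countable and $\lambda,H,E\in K$, contains a club which lies in $M$. So we can find such a $K$ in $M$ with $y:=K\cap H\in U$. Note that $y\in E$ and $K\subseteq M$. Fix a finite set $a\subseteq y$ with $[a,y]\subseteq U$, and let $E':=\{z\in E:a\subseteq z\}$. Then $E'$ is a club in $K$, and $E'\cap K\subseteq[a,y]\subseteq U$.

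If $t$ is not $z$-approximated for some $z\in E'\cap K$, then $z\in U\cap U_t\cap E\cap M$. Otherwise, $t$ is $K$-guessed by Lemma \ref{narrow}, and so $y\in U\cap U_t\cap E\cap M$.
\end{proof}

\section{The Super Tree Property from \MRP{} and $\nonM>\omega_1$}

We keep the notation of Section 2. Let $\mathcal S$ be the set of all $N\prec H$ of size $\omega_1$ with $\omega_1\cup\{\lambda\}\subseteq N$. A set $\mathcal A\subseteq\mathcal S$ is \emph{cofinal} if every subset of $H$ of size $\omega_1$ is contained in a member of $\mathcal A$.

\begin{definition}
A \emph{test} is a pair $(N,y)$, where $N\in\mathcal S$ and $N\in y\in[H]^\omega$. The test $(N,y)$ \emph{resolves} a set $t\subseteq\lambda$ if either
\begin{enumerate}
\item $t\cap N\notin y$, or
\item there is $e\in N\cap\pow(\lambda)$ which agrees with $t$ on $N\cup y$.
\end{enumerate}
\end{definition}

Whether $(N,y)$ resolves $t$ depends only on $t\cap(N\cup y)$. The purpose of a test is to provide a single neighborhood of $y$ which works for every set that it resolves.

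\begin{lemma}\label{nbhd}
Suppose that $(N,y)$ resolves $t$, and that $M$ is a countable model with $M\cap H\in[\{N\},y]$. Then $M\cap H\in U_t$.
\end{lemma}

\begin{proof}
Assume that $t$ is $M$-approximated. Since $N\cap\lambda\in M$, we have $t\cap N\in M\cap H\subseteq y$. So there is a set $e$ as in (2). By the elementarity of $N$, $e$ is the only member of $N\cap\pow(\lambda)$ whose intersection with $N$ is $t\cap N$. Thus $e$ is definable from $N$ and $t\cap N$, and so $e\in M$. As $M\cap\lambda\subseteq y$, it follows that $e\cap M=t\cap M$.
\end{proof}

The following proposition is the main step of the proof. It uses no hypothesis about the reals, and it applies to all subsets of $\lambda$ at once. The recursion in its proof is modeled on the usual proof of the Erd\H{o}s--Dushnik--Miller theorem.

\begin{proposition}\label{tests}
Assume \MRP. For every club $E\subseteq[H]^\omega$, there is a sequence of tests $\langle(N_i,y_i):i<\omega\rangle$, with each $y_i\in E$, such that for every $t\subseteq\lambda$ there is at most one $i$ for which $(N_i,y_i)$ does not resolve $t$.
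\end{proposition}

\begin{proof}
For each $N\in\mathcal S$, fix $y(N)\in E$ with $N\in y(N)$. For $N,N'\in\mathcal S$, write $N\lhd N'$ if $N\cup y(N)\subseteq N'$ and the test $(N,y(N))$ resolves every member of $y(N')\cap\pow(\lambda)$.

\smallskip
\noindent\emph{Claim.} Every cofinal set $\mathcal A\subseteq\mathcal S$ has a member $N$ such that $\{N'\in\mathcal A:N\lhd N'\}$ is cofinal.
\smallskip

Suppose that the claim fails for $\mathcal A$. For each $N\in\mathcal A$, fix a set $b(N)\subseteq H$ of size $\omega_1$ such that $N\cup y(N)\subseteq b(N)$, and such that $N\lhd N'$ fails whenever $b(N)\subseteq N'\in\mathcal A$. For each $z\in[H]^\omega$, fix $N(z)\in\mathcal A$ with $z\subseteq N(z)$. For a countable model $M$, define
\[
\mathcal Y_M:=\{U_s: s\in y(N(M\cap H))\cap\pow(\lambda)\}.
\]
This family is countable, and its finite intersections are $M$-stationary by Lemma \ref{dense}. Let $\langle M_\xi:\xi<\omega_1\rangle$ be a chain as in Proposition \ref{diag}, where $M_0$ contains the functions $N\mapsto y(N)$, $N\mapsto b(N)$, and $z\mapsto N(z)$. Let $W$ be its union.

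For $\delta<\omega_1$, let $N^\delta:=N(M_\delta\cap H)$. Then $b(N^\delta)\in W$, and therefore
\[
N^\delta\cup y(N^\delta)\subseteq b(N^\delta)\subseteq W.
\]
Each member of $M_\delta\cap\Pl$ is a member of $N^\delta$, and hence a subset of it. So $\widehat{M_\delta}\subseteq N^\delta$.

Fix $N'\in\mathcal A$ with $W\cap H\subseteq N'$. For every $\delta$, the relation $N^\delta\lhd N'$ fails, and so some member of $y(N')\cap\pow(\lambda)$ is not resolved by $(N^\delta,y(N^\delta))$. Since $y(N')$ is countable, there are a single set $s\subseteq\lambda$ and a stationary set $S$ of limit ordinals such that for all $\delta\in S$, the test $(N^\delta,y(N^\delta))$ does not resolve $s$. In particular,
\[
s\cap N^\delta\in y(N^\delta)\quad\text{for all }\delta\in S.
\]

We check the hypotheses of Lemma \ref{fodor} for $s$. Given $x\in W\cap\Pl$, choose $\delta\in S$ with $x\in M_\delta$. Then $s\cap x=(s\cap N^\delta)\cap x$, which is in $W$. So $s$ is $W$-approximated. Next, let $\delta\in S$. Then $U_{s\cap N^\delta}\in\mathcal Y_{M_\delta}$, and $s\cap N^\delta$ agrees with $s$ on $\widehat{M_\delta}$. So $M_\xi\cap H\in U_s$ for all large enough $\xi<\delta$.

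It follows that there is $e\in W\cap\pow(\lambda)$ which agrees with $s$ on $W$. Choose $\delta\in S$ with $e\in M_\delta$. Then $e\in N^\delta$, and $e$ agrees with $s$ on $N^\delta\cup y(N^\delta)$. So $(N^\delta,y(N^\delta))$ resolves $s$. This contradiction proves the claim.

Let $\mathcal A_0:=\mathcal S$. Given a cofinal set $\mathcal A_i$, use the claim to choose $N_i\in\mathcal A_i$ such that $\mathcal A_{i+1}:=\{N'\in\mathcal A_i:N_i\lhd N'\}$ is cofinal. Let $y_i:=y(N_i)$. Then $N_i\lhd N_j$ whenever $i<j$.

Consider $t\subseteq\lambda$ and $i<j$, and suppose that $(N_j,y_j)$ does not resolve $t$. Then $t\cap N_j\in y_j$. Since $N_i\lhd N_j$, the test $(N_i,y_i)$ resolves $t\cap N_j$. But $N_i\cup y_i\subseteq N_j$, so this test resolves $t$ as well. Hence no two of the tests both fail to resolve $t$.
\end{proof}

\begin{thm}\label{main}
Assume \MRP{} and $\nonM>\omega_1$. Then $\ITP(\omega_2)$ holds.
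\end{thm}

\begin{proof}
Let $\lambda\ge\omega_2$, and let $\vec d=\langle d_a:a\in\Pl\rangle$ be a thin list. For each $x\in\Pl$, use thinness to fix $c(x)\supseteq x$ in $\Pl$ such that the set
\[
L(x):=\{d_a\cap x: c(x)\subseteq a\}
\]
has size at most $\omega_1$.

We define $\Sigma(M)$ for each countable model $M$ which contains $\vec d$ and the function $c$. Let $\langle E_n:n<\omega\rangle$ enumerate the clubs of $[H]^\omega$ which lie in $M$. For each $n$, fix a sequence of tests $\langle(N^n_i,y^n_i):i<\omega\rangle$ as in Proposition \ref{tests} for the club $E_n$. By elementarity we can choose this sequence in $M$, so that all of its terms are in $M$.

For each $t\in L(\widehat M)$, fix $f_t\in\omega^\omega$ such that $(N^n_i,y^n_i)$ resolves $t$ whenever $i\ne f_t(n)$. Since $\nonM>\omega_1$, there is $g\in\omega^\omega$ which is eventually different from every $f_t$. Let $(N_n,y_n):=(N^n_{g(n)},y^n_{g(n)})$. Then each member of $L(\widehat M)$ is resolved by $(N_n,y_n)$ for all but finitely many $n$. Define
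\[
\Sigma(M):=\bigcup_{n<\omega}[\{N_n\},y_n].
\]
This set is open. It is $M$-stationary because $y_n\in E_n\cap M$ for all $n$.

Let $\langle M_\xi:\xi<\omega_1\rangle$ reflect $\Sigma$, let $W$ be its union, and let $d:=d_{W\cap\lambda}$. If $x\in W\cap\Pl$, then $c(x)\subseteq W\cap\lambda$, and so $d\cap x\in L(x)\subseteq W$. In particular, $d$ is $W$-approximated.

Consider a limit ordinal $\delta$, and let $(N_n,y_n)$ be the tests chosen for $M_\delta$. Since $\widehat{M_\delta}\in W$, the set $t:=d\cap\widehat{M_\delta}$ is in $L(\widehat{M_\delta})$. Fix $m$ such that $(N_n,y_n)$ resolves $t$ for all $n\ge m$. For all large enough $\xi<\delta$, the set $M_\xi\cap H$ belongs to $\Sigma(M_\delta)$ and has $y_0,\ldots,y_{m-1}$ as members. So it lies in $[\{N_n\},y_n]$ for some $n\ge m$. By Lemma \ref{nbhd} it lies in $U_t$, and hence in $U_d$.

By Lemma \ref{fodor}, there is $e\in W\cap\pow(\lambda)$ with $e\cap W=d$. Thus $W\cap\lambda$ belongs to the set $Z:=\{a\in\Pl:d_a=e\cap a\}$. Now $Z\in W$, and $W\cap\lambda$ belongs to every club of $\Pl$ which lies in $W$. By elementarity, $Z$ is stationary. So $e$ is an ineffable branch.
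\end{proof}

Each of $\mathfrak b$, $\mathfrak s$, and $\mathrm{cov}(\mathcal N)$ is at most $\nonM$. So we obtain the following.

\begin{corollary}
Assume \MRP, and suppose that at least one of $\mathfrak b$, $\mathfrak s$, and $\mathrm{cov}(\mathcal N)$ is greater than $\omega_1$. Then there are no $\omega_2$-Aronszajn trees, and $\square(\lambda,\omega_1)$ fails for every regular $\lambda\ge\omega_2$.
\end{corollary}

\section{The Consistency of \MRP{} and Weak Square}

In this section we show that the hypothesis of Theorem \ref{main} is the right one. We use the familiar method of preserving a forcing axiom by threading a generic object (see \cite{beaudoin} and \cite{cm}). The assumption $\nonM=\omega_1$ enters through the following lemma.

\begin{lemma}\label{filters}
Assume $\nonM=\omega_1$. Let $R$ be a countable poset and let $r\in R$. Then there is a family $\mathcal F$ of at most $\omega_1$ many filters on $R$, each containing $r$, such that for any countably many dense subsets of $R$, some member of $\mathcal F$ meets all of them.
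\end{lemma}

\begin{proof}
Enumerate $R$ as $\{s_k:k<\omega\}$. Given $x\in\omega^\omega$, let $r_0:=r$. Let $r_{n+1}:=s_{x(n)}$ if $s_{x(n)}\le r_n$, and let $r_{n+1}:=r_n$ otherwise. Let $F_x$ be the filter generated by this sequence. For each dense $D\subseteq R$, the set of $x$ for which some $r_n$ lies in $D$ is dense and open. So $\{F_x:x\in X\}$ is as required, for any non-meager $X\subseteq\omega^\omega$ of size $\omega_1$.
\end{proof}

Let $\p$ be the usual poset for adding a weak square sequence. A condition $p$ is a sequence $\langle\mathcal C^p_\alpha\rangle$, indexed by the limit ordinals $\alpha\le\gamma_p$ for some limit $\gamma_p<\omega_2$, which satisfies (1) and (2) of Section 1. The order is end-extension. This poset adds no $\omega_1$-sequences of ordinals, and the union of a generic filter is a weak square sequence (see \cite{cfm}).

In $V^{\p}$, let $\thr$ be the set of all countable clubs which occur in the generic sequence, ordered by end-extension. Suppose that $C\in\mathcal C^p_\alpha$ is countable, and let $\gamma:=\gamma_p$. We can extend $p$ to a condition $p'$ with $\gamma_{p'}=\gamma+\omega$ by letting
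\[
\mathcal C^{p'}_{\gamma+\omega}:=\{\,C\cup\{\alpha\}\cup\{\gamma+n:0<n<\omega\}\,\}.\tag{$*$}
\]
By genericity, every member of $\thr$ has extensions with arbitrarily large suprema below $\omega_2$.

\begin{proposition}\label{proper}
Assume $\nonM=\omega_1$. If $\dot\q$ is a $\p$-name for a totally proper poset, then $\p*(\dot\q\times\dot\thr)$ is totally proper.
\end{proposition}

\begin{proof}
Let $M$ be a countable elementary substructure of a large enough $H(\kappa)$ which contains the poset. Let $(p,\dot q,\check C)\in M$ be a condition such that $C$ occurs in $p$. Conditions of this form are dense. Fix a filter $g$ on $\p\cap M$ which contains $p$ and is generic over $M$. Let $\alpha:=\sup(M\cap\omega_2)$. The sequence $\bigcup g$ is indexed by the limit ordinals below $\alpha$.

Let $R$ be the set of countable clubs which belong to $M$ and occur in $\bigcup g$, ordered by end-extension. Let $\mathcal F$ be given by Lemma \ref{filters} for $R$ and $C$. Define
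\[
\mathcal C_\alpha:=\Big\{\bigcup F: F\in\mathcal F\text{ and }\bigcup F\text{ is cofinal in }\alpha\Big\}.
\]
By $(*)$ and the genericity of $g$, for each $\beta\in M\cap\omega_2$ the members of $R$ with supremum above $\beta$ are dense in $R$. So $\mathcal C_\alpha$ is non-empty. Every filter on $R$ is linearly ordered. Hence each member of $\mathcal C_\alpha$ is a countable club of $\alpha$ whose initial segments at limit points occur in $\bigcup g$. It follows that we obtain a condition $p^*$ by placing $\mathcal C_\alpha$ on top of $\bigcup g$. This condition is $(M,\p)$-generic.

Let $\dot q^*$ be a name which $p^*$ forces to be an $(M[\dot G_0],\dot\q)$-generic extension of $\dot q$. Let $G_0*G_1$ be generic for $\p*\dot\q$ and contain $(p^*,\dot q^*)$, and let $M':=M[G_0][G_1]$. Then $M'\cap V=M$, and so $\thr\cap M'=R$. Thus for every dense set $D\subseteq\thr$ in $M'$, the set $D\cap R$ is dense in $R$.

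There are only countably many such sets $D\cap R$. Since $R$ is countable in $V$ and no reals have been added, they form a countable family in $V$. Therefore some $F\in\mathcal F$ meets all of them. In particular, $C^*:=\bigcup F$ is cofinal in $\alpha$. So $C^*$ belongs to $\mathcal C_\alpha$, and hence to $\thr$. It extends $C$, and it lies below a member of $D\cap M'$ for every dense $D\subseteq\thr$ in $M'$.

Let $\dot C^*$ be a name for such a club. Then $(p^*,\dot q^*,\dot C^*)$ is an $M$-generic condition in the equivalent iteration $\p*\dot\q*\dot\thr$, and it extends $(p,\dot q,\check C)$. It forces that every real with a name in $M$ lies in $V[G_0][G_1]$, and hence in $V$.
\end{proof}

\begin{thm}\label{converse}
Assume \TPFA{} and $\nonM=\omega_1$. Then $\p$ forces \TPFA. Hence there is a generic extension with the same $H(\omega_2)$ in which \MRP{} holds and there is a special $\omega_2$-Aronszajn tree.
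\end{thm}

\begin{proof}
Let $\dot\q$ be a name for a totally proper poset, let $\dot D_\xi$ for $\xi<\omega_1$ be names for dense subsets of it, and let $p_0\in\p$. Let $\mathbb S$ be the set of conditions $(p,\dot q,\check C)$ in $\p*(\dot\q\times\dot\thr)$ such that $p\le p_0$ and $C\in\mathcal C^p_{\gamma_p}$. By $(*)$, this set is dense below $p_0$. So $\mathbb S$ is totally proper by Proposition \ref{proper}. By \TPFA, there is a filter $F$ on $\mathbb S$ which for each $\xi<\omega_1$ contains some $(p,\dot q,\check C)$ such that $p$ forces $\dot q\in\dot D_\xi$.

The first coordinates of the members of $F$ are linearly ordered by end-extension, and so are the third coordinates. Let $C^*$ be the union of the third coordinates. All proper initial segments of $C^*$ are countable, so its order type is at most $\omega_1$. Thus $\delta:=\sup(C^*)$ is less than $\omega_2$. Note that $\delta$ is also the supremum of the ordinals $\gamma_p$, for $p$ a first coordinate.

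If this supremum is attained, let $p^*$ be the longest first coordinate. Otherwise, let $p^*$ be the union of the first coordinates with $\mathcal C_\delta:=\{C^*\}$ placed on top. In either case, $p^*$ is a condition below all of the first coordinates. It forces that the second coordinates of the members of $F$ generate a filter on $\dot\q$ which meets each $\dot D_\xi$. Since $p^*\le p_0$ and $p_0$ was arbitrary, we are done.
\end{proof}

So no statement about $H(\omega_2)$ which is consistent with \TPFA{} and $\nonM=\omega_1$ can replace the hypothesis $\nonM>\omega_1$ in Theorem \ref{main}. For Cicho\'n's diagram this gives a complete answer.

\begin{corollary}
Assume that the existence of a supercompact cardinal is consistent. For a cardinal characteristic $\mathfrak x$ in Cicho\'n's diagram, the following are equivalent.
\begin{enumerate}
\item \textsf{ZFC} proves that \MRP{} and $\mathfrak x>\omega_1$ imply $\ITP(\omega_2)$;
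\item \textsf{ZFC} proves that \MRP{} and $\mathfrak x>\omega_1$ imply that there is no special $\omega_2$-Aronszajn tree;
\item $\mathfrak x$ is one of $\mathrm{add}(\mathcal N)$, $\mathrm{add}(\mathcal M)$, $\mathfrak b$, $\mathrm{cov}(\mathcal N)$, and $\nonM$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (3) implies (1), and (1) clearly implies (2). Every cardinal of the diagram which is not listed in (3) is at least $\covM$. So by Theorem \ref{converse}, it suffices to find a model of \TPFA{} in which $\nonM=\omega_1<\covM$.

Say that a poset $\q$ \emph{preserves Cohen reals} if whenever $M$ is a countable elementary substructure of a large enough $H(\kappa)$ with $\q\in M$, $c$ is a Cohen real over $M$, and $q\in\q\cap M$, some $(M,\q)$-generic extension of $q$ forces that $c$ is Cohen over $M[\dot G]$. Cohen forcing has this property by the product lemma. Totally proper posets have it because a generic condition forces that $M[\dot G]$ and $M$ have the same reals. Any countable support iteration of such posets keeps the set of ground model reals non-meager (\cite[Section 6.3]{bj}).

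Begin with a model of \textsf{CH} which has a supercompact cardinal. Carry out the usual iteration for \textsf{PFA}, guided by a Laver function, but allow only Cohen forcing and totally proper posets as iterands. In the resulting model, \TPFA{} and the forcing axiom for Cohen forcing both hold. The ground model reals form a non-meager set of size $\omega_1$.
\end{proof}

\section{Weak Kurepa Trees}

A \emph{weak Kurepa tree} is a tree of height and size $\omega_1$ with more than $\omega_1$ many cofinal branches. The tests of Section 3 give no information when $\lambda=\omega_1$, since in that case every test resolves every set. We use instead a maximal family of open sets, a device taken from \cite[Proposition 3.3]{ak}. Open sets similar to the ones below were used in the work of K\"onig, Larson, Moore, and Veli\v{c}kovi\'c on Aronszajn tree saturation (\cite{klmv}), which already covers trees with countable levels.

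\begin{proposition}\label{kurepa}
Assume \MRP. Let $\mathcal B\subseteq\pow(\omega_1)$, and suppose that for all $\delta<\omega_1$, the set $\mathcal B_\delta:=\{b\cap\delta:b\in\mathcal B\}$ has size less than $\mathfrak p$. Then $|\mathcal B|\le\omega_1$.
\end{proposition}

\begin{proof}
Use the notation of Section 2 with $\lambda=\omega_1$. For $t\subseteq\omega_1$, let $O_t$ be the open set of all $y\in[H]^\omega$ such that $t$ is $y$-guessed. For each countable model $M$, use Zorn's lemma to choose a maximal set $Y_M\subseteq\mathcal B_{M\cap\omega_1}$ such that all finite intersections of the sets $O_t$, for $t\in Y_M$, are $M$-stationary. Apply Proposition \ref{diag} to the families $\{O_t:t\in Y_M\}$, obtaining a chain $\langle M_\xi:\xi<\omega_1\rangle$ with $\mathcal B\in M_0$. Let $W$ be its union. Since $\mathfrak p\le2^\omega=\omega_2$, each $\mathcal B_\xi$ is a subset of $W$. We will show that $\mathcal B\subseteq W$.

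Let $b\in\mathcal B$. Fix a club $C\subseteq\omega_1$ such that for each $\xi\in C$, there is a countable model $K_\xi$ which contains $b$ and the chain and satisfies $K_\xi\cap\omega_1=\xi$. Then $K_\xi\cap W=M_\xi$. We claim that $b\cap\delta\in Y_{M_\delta}$ for every limit point $\delta$ of $C$.

Let $t_1,\ldots,t_k\in Y_{M_\delta}$, and let $E\in M_\delta$ be a club of $[H]^\omega$. Choose $\xi\in C\cap\delta$ large enough that $E\in M_\xi$ and each $t_i$ is $M_\xi$-guessed, say by $e_i\in M_\xi$. The set $y:=K_\xi\cap H$ has the following properties:
\begin{enumerate}
\item $y\in E$ and $y\cap\omega_1=\xi$;
\item $e_1,\ldots,e_k\in y$;
\item there is $e\in y\cap\pow(\omega_1)$ with $e\cap\xi=b\cap\xi$.
\end{enumerate}
Now $b\cap\xi\in K_\delta\cap W=M_\delta$, and the other parameters are in $M_\delta$ as well. So some $y\in M_\delta$ satisfies (1)--(3). Any such $y$ belongs to $E\cap O_{b\cap\delta}\cap O_{t_1}\cap\cdots\cap O_{t_k}$. The claim now follows from the maximality of $Y_{M_\delta}$.

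Thus for club many $\delta$, the set $b$ is $M_\xi$-guessed for all large enough $\xi<\delta$. Two applications of Fodor's lemma, as in Lemma \ref{fodor}, show that $b$ is $W$-guessed. Since $\omega_1\subseteq W$, this means that $b\in W$.
\end{proof}

\begin{corollary}
Assume \MRP{} and $\mathfrak p>\omega_1$. Then there are no weak Kurepa trees.
\end{corollary}

\begin{proof}
Let $T$ be a tree of height $\omega_1$ with underlying set $\omega_1$, and let $\mathcal B$ be its set of cofinal branches. For $b\in\mathcal B$ and $\delta<\omega_1$, the set $b\cap\delta$ is determined by any node of $b$ which is higher than all of the nodes in $\delta$. So $|\mathcal B_\delta|\le\omega_1$, and Proposition \ref{kurepa} applies.
\end{proof}

Here too some hypothesis about the reals is necessary.

\begin{proposition}
Assume \TPFA{} and $\nonM=\omega_1$. Then there is a weak Kurepa tree.
\end{proposition}

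\begin{proof}
Let $W$ be the union of any chain $\langle M_\xi:\xi<\omega_1\rangle$, and let $T:=2^{<\omega_1}\cap W$. This is a tree of height and size $\omega_1$ in which every node splits and has extensions of all greater heights. We claim that $T$ is totally proper as a forcing poset.

Let $K$ be a countable model which contains the chain, let $t\in T\cap K$, and let $\delta:=K\cap\omega_1$. Then $T\cap K=2^{<\omega_1}\cap M_\delta$, which is a member of $W$. So there is a family $\mathcal F\in W$ as in Lemma \ref{filters} for $T\cap K$ and $t$, and $\mathcal F\subseteq W$. Some $F\in\mathcal F$ is generic over $K$. Then $\bigcup F$ belongs to $T$ and is a lower bound for $F$. This proves the claim.

Given any $\omega_1$ many cofinal branches of $T$, \TPFA{} now provides a cofinal branch which differs from all of them.
\end{proof}

We end with two questions which our arguments leave open.

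\begin{question}
Do \MRP{} and $\nonM>\omega_1$ imply that there are no weak Kurepa trees?
\end{question}

\begin{question}
Assume only \MRP{} and $\nonM=\omega_1$. Does $\p$ force \MRP?
\end{question}

\end{document}
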